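\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}

\renewcommand{\Re}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Combinatorial types of monostatic polyhedra]{The combinatorial types of monostable and mono-monostatic convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B10, 52B05, 05C83, 70C20}
\keywords{monostable, mono-monostatic, combinatorial type, graph minor}

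\begin{abstract}
We prove that, with finitely many exceptions, every combinatorial type of convex polyhedra contains a homogeneous monostable polyhedron. More generally, all but finitely many types contain a homogeneous polyhedron with $S$ stable and $U$ unstable equilibria if and only if $(S,U)\neq(1,1)$. In the remaining, mono-monostatic case we show that almost every type occurs, but no pyramid does. For each pair $(S,U)$ the types that occur are characterized by finitely many graph minors. We also determine which types can approach the optimum in a problem of Conway and Guy on diameter and girth, and show that every convex polytope of dimension at least $10$ has a monostable projective image.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monostatic polyhedra}
A homogeneous convex polyhedron is \emph{monostable} if it can rest on only one of its faces, and \emph{mono-unstable} if it can be balanced on only one of its vertices. Conway proved that a tetrahedron is never monostable (see \cite{Dawson}), and Conway and Guy \cite{CG} presented a monostable polyhedron with $19$ faces. This number was lowered to $18$ by Bezdek \cite{Bezdek} and to $14$ by Reshetov \cite{Reshetov}. Mono-unstable polyhedra with $18$ vertices were constructed in \cite{DKLRV}, and it was shown in \cite{BDPR} that at least $7$ vertices are needed.

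Thus some combinatorial types force more than one stable or unstable position. In each of the positive results, on the other hand, the type is designed together with the shape. This suggests the following question.

\begin{ques}\label{q:types}
Which combinatorial types contain a monostable polyhedron? More generally, which types contain a polyhedron with prescribed numbers of stable and unstable equilibria?
\end{ques}

The closest earlier work we know is that of Domokos, Kov\'acs, L\'angi, Reg\H{o}s and Varga \cite{DKLRV}. For $S,U\geq2$ they found the least total number of faces, edges and vertices of a polyhedron with $S$ stable and $U$ unstable equilibria. For inhomogeneous polyhedra, related questions were studied at the level of face vectors in \cite{ADDR}. Question~\ref{q:types} prescribes the whole face lattice.

\subsection{Mono-monostatic polyhedra}
A body that is both monostable and mono-unstable is called \emph{mono-monostatic}. V\'arkonyi and Domokos \cite{VD} constructed smooth examples, confirming a conjecture of Arnold, and L\'angi \cite{Langi} proved that polyhedral ones exist. An explicit example with $56{,}946$ faces was recently certified by Schettini Gherardini \cite{SG}. Domokos, L\'angi and V\'arkonyi \cite{DLV} characterized the symmetry groups of these bodies. We need the following part of their result, in which $d_H$ is Hausdorff distance and $\BB^3$ is the unit ball centered at the origin $o$.

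\begin{thm}[Domokos, L\'angi and V\'arkonyi, 2021]\label{thm:DLV}
For every $\varepsilon>0$ there is a nondegenerate, homogeneous, mono-monostatic convex polyhedron $P$ with $d_H(P,\BB^3)<\varepsilon$.
\end{thm}

The \emph{girth} of a convex body is the least perimeter of its orthogonal projections onto planes. Conway and Guy \cite{CG} asked how small the ratio of diameter to girth can be for a monostable polyhedron, and L\'angi \cite{Langi} showed that the infimum is $1/\pi$, the value for the ball. This problem also has a version with prescribed type.

\begin{ques}\label{q:ball}
Along which sequences of combinatorial types can monostable polyhedra approach the ratio $1/\pi$?
\end{ques}

In this paper we answer Question~\ref{q:types} up to finitely many types in every class except the mono-monostatic one, where we answer it for almost all types. We answer Question~\ref{q:ball} completely.

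\subsection{Basic concepts}\label{ss:con}
A \emph{polytope} is a convex polytope with nonempty interior in $\Re^d$, and a \emph{polyhedron} is a polytope in $\Re^3$. Limits are taken in the Hausdorff metric. A polytope is \emph{centered} if its center of mass, for uniform density, is $o$. Affine maps preserve the center of mass.

Let $P$ be a polytope and $c\in\inter P$. A point $q\in\bd P$ is an \emph{equilibrium point} with respect to $c$ if the hyperplane through $q$ orthogonal to $q-c$ supports $P$. It is \emph{nondegenerate} if it lies in the relative interior of the face cut out by this hyperplane. If this face is a facet or a vertex, then the point and the face are called \emph{stable} or \emph{unstable}, respectively. We write $S(P)$ and $U(P)$ for the numbers of stable facets and unstable vertices, and call $P$ nondegenerate if all its equilibrium points are. Unless we say otherwise, $c$ is the center of mass. As in \cite{DLV}, $(S,U)_p$ denotes the family of nondegenerate polyhedra with $S(P)=S$ and $U(P)=U$.

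The \emph{foot} of a hyperplane, or of a facet spanning it, is the orthogonal projection of $c$ onto the hyperplane. A facet is stable if and only if its foot lies in its relative interior. A vertex $v$ is unstable if and only if $\ip{x-v}{v-c}<0$ for every other vertex $x$, and it is enough to test the neighbors of $v$. We call $P$ \emph{weakly nondegenerate} if
\begin{itemize}
\item the foot of every facet that is not stable lies outside $P$, and
\item for every vertex $v$ that is not unstable there is a vertex $x$ satisfying $\ip{x-v}{v-c}>0$.
\end{itemize}
Nondegenerate polytopes are weakly nondegenerate. All these conditions are strict inequalities. Hence an affine map close to the identity preserves weak nondegeneracy, together with the numbers $S(P)$ and $U(P)$.

By the theorems of Steinitz and Whitney, the combinatorial types of polyhedra correspond, through their edge graphs, to the simple, $3$-connected planar graphs. These graphs are called \emph{polyhedral}, and we regard isomorphic graphs as equal. The graph of a pyramid over a $k$-gon is the \emph{wheel} $W_k$. A \emph{minor} of a graph is obtained from a subgraph by contracting edges. A \emph{tree decomposition} of a graph $G$ assigns a set of vertices, called a bag, to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $t$ for which $G$ has a tree decomposition with bags of size at most $t+1$.

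Finally, $\G(S,U)$ denotes the family of the graphs of the elements of $(S,U)_p$.

\subsection{Main results}
Our main result shows that the mono-monostatic class is the only one that excludes infinitely many combinatorial types.

\begin{thm}\label{thm:main}
Let $S,U\geq1$.
\begin{itemize}
\item[(i)] If $(S,U)\neq(1,1)$, then $\G(S,U)$ contains all but finitely many polyhedral graphs.
\item[(ii)] The family $\G(1,1)$ contains no wheel. It contains every polyhedral graph of sufficiently large treewidth, and the proportion of the polyhedral graphs with $n$ edges that it does not contain tends to zero exponentially as $n\to\infty$.
\item[(iii)] There is a finite family $\mathcal M(S,U)$ such that a polyhedral graph belongs to $\G(S,U)$ if and only if it has a minor in $\mathcal M(S,U)$.
\end{itemize}
\end{thm}

In particular, every polyhedron with sufficiently many faces is combinatorially equivalent to a monostable one, and also to a mono-unstable one. The next theorem answers Question~\ref{q:ball}.

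\begin{thm}\label{thm:ball}
For a sequence $G_1,G_2,\ldots$ of polyhedral graphs, the following are equivalent.
\begin{itemize}
\item[(a)] $\tw(G_k)\to\infty$.
\item[(b)] For all large $k$ one can choose $P_k\in(1,1)_p$ with graph $G_k$ so that $P_k\to\BB^3$.
\item[(c)] For all large $k$ one can choose a monostable polyhedron $P_k$ with graph $G_k$ so that the ratio of its diameter to its girth tends to $1/\pi$.
\end{itemize}
\end{thm}

In high dimensions there are no exceptional types at all.

\begin{thm}\label{thm:high}
Every polytope of dimension $d\geq10$ is projectively equivalent to a nondegenerate monostable polytope, and also to a nondegenerate mono-unstable one.
\end{thm}

Graph minors enter through the following description of the polyhedra that can be approximated within a given type. Its proof uses only classical tools.

\begin{thm}\label{thm:limit}
Let $G$ be a polyhedral graph. A polyhedron $Q$ is a limit of polyhedra with graph $G$ if and only if the graph of $Q$ is a minor of $G$.
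\end{thm}

The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sec:limits} we prove Theorem~\ref{thm:limit}, and show that the approximating polyhedra can be chosen in the equilibrium class of $Q$. Since every large polyhedral graph has a large wheel as a minor, this reduces (i) to a question about pyramids. In Section~\ref{sec:pyramids} we determine all equilibrium classes of pyramids. In Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:main}--\ref{thm:high}.

\section{Approximation by polyhedra with a given graph}\label{sec:limits}

\subsection{Breaking a face along a diagonal}
Building polyhedra by splitting faces goes back to Steinitz \cite{SR} and to Barnette and Gr\"unbaum \cite{BG}. We need the splitting to be an arbitrarily small deformation of a given polyhedron. The independence argument in the first paragraph of the next proof is due to Steinitz.

\begin{lem}\label{lem:split}
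Let $Q$ be a polyhedron with graph $H$, and let $v_1,v_2$ be nonadjacent vertices of a face $F$ of $Q$. Then $Q$ is a limit of polyhedra whose graph is $H$ with the edge $v_1v_2$ added.
\end{lem}

\begin{proof}
Let $o\in\inter Q$. Denote the vertices of $Q$ by $v_i$, and write the planes of its faces as $\ip{a_j}{x}=1$. Regard all $v_i$ and $a_j$ as variables. We claim that the functions $\ip{a_j}{v_i}$, taken over the incident vertex--face pairs, have linearly independent differentials at $Q$. The coefficients $\omega_{ij}$ of a linear dependence satisfy
\[
\sum_i\omega_{ij}v_i=o\quad\hbox{for all }j,\qquad \sum_j\omega_{ij}a_j=o\quad\hbox{for all }i.
\]
Any three vertices of a face are linearly independent. By polarity, so are the vectors $a_j$ of any three faces sharing a vertex. Thus the pairs with $\omega_{ij}\neq0$, if there are any, form a subgraph of the vertex--face incidence graph with all degrees at least $4$. This is impossible, since a simple bipartite planar graph has fewer than twice as many edges as nodes.

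The diagonal $[v_1,v_2]$ divides $F$ into polygons $F'$ and $F''$. Let $v_3$ be a third vertex of $F''$. Replace the variable belonging to $F$ by two variables $a',a''$ with the same initial value. Replace the functions belonging to $F$ by
\[
\ip{a'}{v_i}\quad(v_i\in F'),\qquad \ip{a''}{v_i}\quad(v_i\in F''),\qquad \ip{a'}{v_3}.
\]
The differentials of the new system are still independent. Indeed, take a dependence, and let $\omega_i'$ and $\omega_i''$ be the coefficients of $\ip{a'}{v_i}$ and $\ip{a''}{v_i}$, setting them to zero for the functions that do not occur. The sums $\omega_i'+\omega_i''$ and the coefficients of the other faces form a dependence of the old system, so they vanish. Therefore $\omega_i'=-\omega_i''$ can be nonzero only for $i=1,2,3$, and $\sum_i\omega_i'v_i=o$ shows that these coefficients vanish too.

By the implicit function theorem, for small $t>0$ we can choose the variables so that $\ip{a'}{v_3}=1-t$, all the other functions equal $1$, and the variables tend to their initial values as $t\to0$. The linear functional $\ip{a''-a'}{\cdot}$ then vanishes at $v_1$ and $v_2$, and is positive at $v_3$. The plane $\lin\{v_1,v_2\}$ strictly separates the other vertices of $F'$ from the other vertices of $F''$. Hence $\ip{a'}{v_i}<1$ for the latter and $\ip{a''}{v_i}<1$ for the former. For all remaining nonincident pairs, $\ip{a_j}{v_i}<1$ holds by continuity.

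Consequently, each of our planes supports the convex hull of the new points, and meets it in the prescribed polygon. These polygons form a closed surface, so the hull has no further faces.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:limit}}
We use Seymour's splitter theorem \cite{Seymour} (see also \cite[Chapter 12]{Oxley}) in its form for graphs.

\begin{thm}[Seymour, 1980]\label{thm:splitter}
Let $H$ be a proper minor of $G$, where both graphs are simple and $3$-connected. If $H$ is a wheel, assume that $G$ has no larger wheel as a minor. Then $G$ has an edge $e$ such that the deletion $G\setminus e$ or the contraction $G/e$ is simple, is $3$-connected, and has $H$ as a minor.
\end{thm}

For polyhedral graphs $H$ and $G$, write $H\preceq G$ if every polyhedron with graph $H$ is a limit of polyhedra with graph $G$. This relation is transitive.

Suppose that $G$ and $G\setminus e$ are polyhedral. The embedding of $G\setminus e$ in the sphere is unique, so the ends of $e$ are nonadjacent vertices of a face in every polyhedron with graph $G\setminus e$. Thus $G\setminus e\preceq G$ by Lemma~\ref{lem:split}. If $G$ and $G/e$ are polyhedral, then the dual of $G/e$ is obtained from the dual of $G$ by deleting an edge. Since polarity is continuous, $G/e\preceq G$ follows.

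Now let the polyhedral graph $H$ be a minor of $G$. If $H$ is not a wheel, or if it is the largest wheel minor of $G$, then repeated use of Theorem~\ref{thm:splitter} gives $H\preceq G$. The case of a smaller wheel follows, because $W_k\preceq W_l$ for $k\leq l$: every convex $k$-gon is a limit of convex $l$-gons.

Conversely, let $Q$ be the limit of polyhedra $P_k$ with graph $G$. Passing to a subsequence, we may assume that for each vertex $i$ of $G$ the corresponding vertex of $P_k$ tends to a point $x_i$. Then $Q$ is the convex hull of the $x_i$. For a vertex or an edge $E$ of $Q$, let $V_E=\{i:x_i\in E\}$. This set is nonempty, and a plane strictly separates its points $x_i$ from the others. The vertices of a polyhedron in an open half space induce a connected subgraph, so $V_E$ is connected in $G$.

For each edge $E=[q,r]$ of $Q$, choose a shortest path in $V_E$ from $V_q$ to $V_r$. Its inner vertices $i$ satisfy $x_i\in\relint E$. Hence these paths have no inner vertex in common with each other or with the pairwise disjoint sets $V_q$. Contracting each $V_q$ to a vertex and each path to an edge, we obtain the graph of $Q$. \qed

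\subsection{Equilibria of the approximating polytopes}
Polytopes close to $Q$ may have many more equilibria than $Q$. We show that if the number of facets is bounded, then a small linear map removes the additional ones. Here we work in $\Re^d$. A statement holds for \emph{generic} $A\in GL(d)$ if it holds outside the zero set of a nonzero polynomial.

\begin{lem}\label{lem:generic}
Let $X,Y$ be linear subspaces of $\Re^d$ with $\dim X+\dim Y\leq d$. Then $AX\cap A^{-T}Y=\{o\}$ for generic $A$. Furthermore, if $P$ is a polytope with $o\in\inter P$, then $AP$ is nondegenerate with respect to $o$ for generic $A$.
\end{lem}

\begin{proof}
Put $M=A^TA$, and choose a subspace $Z\subseteq Y^\perp$ with $\dim Z=\dim X$. If the pairing $\ip{Mx}{z}$ on $X\times Z$ is nonsingular, then $MX\cap Y=\{o\}$, which is equivalent to $AX\cap A^{-T}Y=\{o\}$. Positive definite matrices form an open set among the symmetric ones, so it suffices to find one symmetric bilinear form that is nonsingular on $X\times Z$. Extend a basis $\{e_i\}$ of $X\cap Z$ by vectors $x_j$ to a basis of $X$, and by vectors $z_j$ to a basis of $Z$. All these vectors are independent. Take a symmetric form that equals $1$ on the pairs $(e_i,e_i)$, $(x_j,z_j)$ and $(z_j,x_j)$, and vanishes on the other pairs.

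If $q$ is a degenerate equilibrium point of $AP$, then $P$ has proper faces $F\subsetneq F'$ such that $q\in AF$ and $q$ is orthogonal to $AF'$. Thus $q\in AX\cap A^{-T}Y$, where $X=\lin F$ and $Y=(F'-F')^\perp$. Here $\dim X+\dim Y=\dim F+1+d-\dim F'\leq d$, and the second assertion follows from the first.
\end{proof}

\begin{lem}\label{lem:count}
Let $P_k\to Q$ be polytopes with a bounded number of facets, and let $o\in\inter Q$. Then there is a subsequence with the following property. For generic $A$ and all $k$ large enough in terms of $A$, the polytope $AP_k$ is weakly nondegenerate, $S(AP_k)=S(AQ)$ and $U(AP_k)=U(AQ)$, all with respect to $o$.
\end{lem}

\begin{proof}
Choose a subsequence in which the number of facets is constant, each facet $F_j^k$ of $P_k$ converges to a set $F_j$, and its hyperplane converges to a hyperplane $H_j=\{x:\ip{a_j}{x}=1\}$. Then $H_j$ supports $Q$, and $F_j\subset H_j$ is the convex hull of finitely many points. The sets $F_j$ cover $\bd Q$. Those of dimension $d-1$ already do so, as their union is closed and dense in $\bd Q$. Their relative interiors are pairwise disjoint, because for each $k$ the pyramids $\conv(F_j^k\cup\{o\})$ have disjoint interiors.

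The foot $q_j$ of $AH_j$ is a multiple of $A^{-T}a_j$. By Lemma~\ref{lem:generic}, for generic $A$ it does not lie in a face of $AF_j$ of dimension at most $d-2$, where we count $AF_j$ as a face of itself. This leaves two cases.
\begin{itemize}
\item If $q_j\notin AF_j$, then for large $k$ the foot of $AF_j^k$ lies outside $AP_k$.
\item If $q_j\in AF_j$, then $\dim F_j=d-1$ and $q_j\in\relint AF_j$. In this case $AF_j^k$ is stable for large $k$, and $q_j$ is a stable point of $AQ$.
\end{itemize}
Different indices of the second kind give different points $q_j$. Conversely, a stable point $q$ of $AQ$ lies in some $AF_j$. The supporting hyperplane of $AQ$ at $q$ is unique, so it is $AH_j$, and $q=q_j$. This proves the assertions about facets.

If $v$ is a vertex of a polytope $P$ with $o\in\inter P$, then the corresponding facet of the polar $P^\circ$ has foot $v/|v|^2$. This foot lies in the relative interior of the facet exactly when $v$ is unstable, and outside $P^\circ$ exactly when $\ip{x-v}{v}>0$ for some vertex $x$. Since $(AP)^\circ=A^{-T}P^\circ$, the assertions about vertices follow by applying the same argument to $P_k^\circ\to Q^\circ$.
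\end{proof}

\begin{prop}\label{prop:transfer}
Let the weakly nondegenerate polytope $Q$ be the limit of polytopes $P_k$ with a bounded number of facets, and let $\varepsilon>0$. Then some $P_k$ has a nondegenerate affine image $P$ with $S(P)=S(Q)$, $U(P)=U(Q)$ and $d_H(P,Q)<\varepsilon$.
\end{prop}

\begin{proof}
The center of mass is continuous, so after translations we may assume that $Q$ and all $P_k$ are centered. Their linear images are then centered too. Apply Lemma~\ref{lem:count} with a generic $A$ so close to the identity that $S(AQ)=S(Q)$, $U(AQ)=U(Q)$ and $d_H(AQ,Q)<\varepsilon$. For a suitable large $k$, the polytope $AP_k$ is weakly nondegenerate, has the required numbers of equilibria, and satisfies $d_H(AP_k,Q)<\varepsilon$. By Lemma~\ref{lem:generic}, a further linear map close to the identity makes it nondegenerate and keeps these properties.
\end{proof}

Together with Theorem~\ref{thm:limit}, this gives our main tool.

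\begin{cor}\label{cor:minor}
Let $Q\in(S,U)_p$, and let the graph of $Q$ be a minor of a polyhedral graph $G$. Then $Q$ is a limit of elements of $(S,U)_p$ with graph $G$.
\end{cor}

\section{The equilibrium classes of pyramids}\label{sec:pyramids}

In this section we prove the following.

\begin{prop}\label{prop:pyramids}
The class $(S,U)_p$ contains a pyramid if and only if $(S,U)\neq(1,1)$.
\end{prop}

We write the points of $\Re^3$ as $(y,z)$, with $y\in\Re^2$ and $z\in\Re$. Up to similarity, a centered pyramid has the form
\begin{equation}\label{eq:pyramid}
P=\conv\big((B\times\{-1\})\cup\{w\}\big),\qquad w=(-3g,3),
\end{equation}
where $B$ is a convex polygon with center of mass $g$. We use Minkowski's classical inclusion $-(B-g)\subseteq2(B-g)$. Equivalently, if a linear functional $\ell$ maps $B$ onto the interval $[\mu,\nu]$, then
\begin{equation}\label{eq:Minkowski}
2\mu+\nu\leq3\ell(g)\leq\mu+2\nu.
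\end{equation}

\subsection{No pyramid is mono-monostatic}

\begin{lem}\label{lem:two}
Let $P$ be as in \eqref{eq:pyramid}. If $y$ is a point of $B$ of maximal norm, then $(y,-1)$ is an unstable vertex of $P$. Moreover, $P$ has a stable lateral face.
\end{lem}

\begin{proof}
For any $y\in B$ and $v=(y,-1)$ we have
\begin{equation}\label{eq:lateral}
\ip{w-v}{v}=-3\ip{g}{y}-|y|^2-4.
\end{equation}
Let $|y|$ be maximal. Then $y$ is a vertex of $B$, and $\ip{y'-y}{y}<0$ for every other point $y'\in B$. The functional $\ip{\cdot}{y}$ has maximum $|y|^2$ and minimum at least $-|y|^2$ on $B$, so $3\ip gy\geq-|y|^2$ by \eqref{eq:Minkowski}. Hence \eqref{eq:lateral} is negative, and $v$ is unstable.

The section of $P$ by the plane $z=0$ is $B_0=\frac34(B-g)$. Thus the face of $P^\circ$ corresponding to the apex is
\[
\Phi=\left\{\left(n,\tfrac13+\ip ng\right):n\in B_0^\circ\right\}.
\]
Let $a=(n,-\beta)$ be a point of $\Phi$ of maximal norm. It is a vertex of $\Phi$, so $n\neq o$, and $\ip ax=1$ is the plane of a lateral face. The foot $a/|a|^2$ strictly satisfies the inequalities of all other lateral faces. It remains to show that it lies above the base, that is, that $\beta<|a|^2$.

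Suppose that $\beta\geq|a|^2=|n|^2+\beta^2$. Then $0<\beta<1$. By Minkowski's inclusion, $-n/2\in B_0^\circ$. Since $\ip ng=-\beta-\frac13$, the corresponding point of $\Phi$ has last coordinate $(1+\beta)/2$. Its squared norm is at least $(1+\beta)^2/4>\beta\geq|a|^2$, which contradicts the choice of $a$.
\end{proof}

\begin{lem}\label{lem:nopyramid}
No pyramid satisfies $S(P)=U(P)=1$.
\end{lem}

\begin{proof}
Suppose that the pyramid \eqref{eq:pyramid} does. By Lemma~\ref{lem:two}, its apex is not unstable and its base is not stable.

The first fact gives a vertex $y^-$ of $B$ with $\ip{(y^-,-1)}{w}\geq|w|^2$, which means that $\ip g{y^-}\leq-3|g|^2-4$. By \eqref{eq:Minkowski}, applied to $\ell=\ip g\cdot$, there is also a vertex $y^+$ with $\ip g{y^+}\geq3|g|^2+2$. In particular, $g\neq o$ and $|y^\pm|>3|g|$.

Let $y$ be any vertex of $B$ with $|y|>3|g|$. Then \eqref{eq:lateral} is negative. Therefore either $(y,-1)$ is the unique unstable vertex, or $y$ has a neighbor $y'$ in $B$ with $\ip{y'-y}{y}\geq0$. In the second case the norm strictly increases along the edge from $y$ to $y'$. Following such edges from $y^-$ and from $y^+$, we arrive at the same vertex. Thus $y^-$ and $y^+$ are joined by a path in $B$ on which $|y|>3|g|$.

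The second fact means that $o\notin\inter B$. Hence there are orthonormal coordinates $(\xi,\eta)$ in $\Re^2$ such that $\eta\geq0$ on $B$, and $g=(\xi_0,\eta_0)$ with $\xi_0\geq0$ and $\eta_0>0$. By \eqref{eq:Minkowski}, we have $0\leq\eta\leq3\eta_0$ on $B$. It follows that
\[
\xi_0\xi\leq\ip gy\leq\xi_0\xi+3|g|^2\qquad\hbox{for all }y=(\xi,\eta)\in B.
\]
So $\xi<0$ at $y^-$ and $\xi>0$ at $y^+$, and our path contains a point $y=(0,\eta)$. At this point $|y|=\eta\leq3\eta_0\leq3|g|$, a contradiction.
\end{proof}

\subsection{Pyramids in the classes $(2,1)_p$ and $(1,2)_p$}
Monostatic pyramids in a few classes appear in \cite{Bezdek} and \cite{DKLRV}. Like these, our examples are based on the spiral of Conway and Guy \cite{CG}. We use a limiting argument, so that no numerical computation is needed. By Lemma~\ref{lem:generic}, it is always enough to construct weakly nondegenerate examples.

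Call a convex polygon \emph{spiral} if it contains $o$ in its interior and, with respect to $o$, it is weakly nondegenerate and has exactly one stable side and one unstable vertex. Small perturbations of the vertices preserve this property.

For $m\geq4$, put $\alpha=\pi/m$ and $\lambda=\cos\frac\alpha2/\cos\frac{3\alpha}2$. Let $C_m$ be the polygon with the vertices
\[
y_k=\lambda^{|k|}(\cos k\alpha,\sin k\alpha),\qquad1\leq|k|\leq m,
\]
where $y_{-m}=y_m$. The outer normal of the side $[y_{-1},y_1]$ has polar angle $0$. For $1\leq k<m$, the outer normal of $[y_k,y_{k+1}]$ has polar angle $(k-\frac12)\alpha$. It follows that $C_m$ is convex, that the foot of $[y_k,y_{k+1}]$ lies outside this side, and that $\ip{y_{k+1}-y_k}{y_k}>0$. By symmetry, $C_m$ is spiral, with stable side $[y_{-1},y_1]$ and unstable vertex $y_m$. Since $\log\lambda=O(m^{-2})$, the polygons $C_m$ tend to the unit disk.

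\begin{lem}\label{lem:21}
The class $(2,1)_p$ contains a pyramid.
\end{lem}

\begin{proof}
Let $B$ be a small translate of $C_m$, with $m$ large. Then $B$ is spiral, and its center of mass $g$ satisfies $-3g\in\inter B$. For each vertex $y$, the determinant $\det(g,y)=\det(g,y-g)$ is a nonconstant affine function of the translation vector. So we may assume that none of these determinants vanishes. Consider the centered pyramid with base $B\times\{-\varepsilon\}$ and apex $w=(-3g,3\varepsilon)$, where $\varepsilon>0$ is small.

Its base is stable. Its lateral faces project onto triangles that tile $B$ and share the vertex $-3g$. The point $o$ lies in the interior of one of these triangles and outside the others. As $\varepsilon\to0$, the feet of all lateral faces tend to $o$. Hence one lateral face is stable, and the feet of the others lie outside the pyramid.

By Lemma~\ref{lem:two}, one vertex of the base is unstable. The others are not equilibrium points, because $B$ is spiral. Finally, $-3g$ is a nonzero interior point of $B$, so $\ip{y+3g}{-3g}>0$ for some vertex $y$ of $B$. Then $\ip{(y,-\varepsilon)-w}{w}=\ip{y+3g}{-3g}-12\varepsilon^2>0$, and the apex is not an equilibrium point.
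\end{proof}

\begin{lem}\label{lem:12}
The class $(1,2)_p$ contains a pyramid.
\end{lem}

\begin{proof}
First we find a pyramid with a spiral section through its center of mass. Let $\Gamma_m=\{t(y,1):y\in C_m,\ t\geq0\}$, and let $\Gamma_\infty$ be the analogous cone over the unit disk. Put $e=(0,0,1)$. For $u$ near $\frac34e$ and $m\leq\infty$ large, let $c_m(u)$ be the center of mass of $\{x\in\Gamma_m:\ip ux\leq1\}$, and set
\[
\psi_m(u)=\log\int_{\Gamma_m}\exp(-\ip ux)\,dx+4\ip ue.
\]
Integration along the rays of $\Gamma_m$ gives $\nabla\psi_m(u)=4(e-c_m(u))$. The function $\psi_\infty$ is strictly convex by H\"older's inequality, and $c_\infty(\frac34e)=e$, so $\psi_\infty$ has a strict minimum at $\frac34e$. Near this point $\psi_m\to\psi_\infty$ uniformly. Therefore $\psi_m$ has a local minimum point $u_m$ with $u_m\to\frac34e$, and $c_m(u_m)=e$.

For large $m$, the base of the pyramid belonging to $u_m$ lies above the plane $z=1$. Translate this pyramid by $-e$, and rotate it slightly about $o$ so that its vertices have distinct heights. We obtain a centered pyramid whose apex is below the plane $z=0$, whose base is above it, and whose section $C$ by this plane is spiral. Write the inequalities of its faces as $\ip{n_j}{y}+\gamma_jz\leq1$. No $n_j$ is zero. The lines $\ip{n_j}{y}=1$ are the side lines of $C$ and one further line that misses $C$. Thus $n_j/|n_j|^2\notin C$ for all indices $j$ but one, and for each such $j$ there is an $i$ with $\ip{n_i}{n_j}>|n_j|^2$.

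Now apply the map $(y,z)\mapsto(y,Tz)$, with $T$ large. The faces are then given by the vectors $a_j=(n_j,\gamma_j/T)$, and $\ip{a_i}{a_j}>|a_j|^2$ holds for the same pairs $i,j$. So the feet of all faces but one lie outside the pyramid. The remaining face is stable, since a face whose plane is nearest to $o$ always is. If the vertices $v_i$ have heights $Tz_i$, then
\[
\ip{v_l-v_i}{v_i}=T^2z_i(z_l-z_i)+O(1).
\]
The numbers $z_i$ are distinct and nonzero. Hence the highest and the lowest vertex are unstable, and no other vertex is an equilibrium point.
\end{proof}

\subsection{Adding equilibria to a pyramid}
Creating equilibria one at a time by small modifications is the idea of the Columbus algorithm of \cite{VD}, and polyhedral versions of it are used in \cite{DKLRV}. Here we have to remain within the family of pyramids.

\begin{lem}\label{lem:steps}
If $(S,U)_p$ contains a pyramid, then so do $(S,U+1)_p$ and $(S+1,U)_p$.
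\end{lem}

\begin{proof}
Let $P\in(S,U)_p$ be a centered pyramid with apex $w$. By Lemma~\ref{lem:generic}, after a linear map close to the identity we may assume that
\begin{itemize}
\item[(A)] for every vertex $v$ of the base, the normal of the base is not in $\lin\{v,w\}$;
\item[(B)] no edge of the base is orthogonal to $w$.
\end{itemize}
We then normalize $P$ as in \eqref{eq:pyramid}. In both constructions below the new pyramid tends to $P$ as $\varepsilon\to0$. The faces and vertices of $P$ that are retained satisfy the same strict inequalities as before, so we need only examine the new ones.

\emph{Adding an unstable vertex.} Let $v=(y,-1)$ be the unstable vertex in Lemma~\ref{lem:two}. The circle of radius $|y|-\varepsilon$ about $o$ meets the two sides of $B$ at $y$ in points $y',y''$ near $y$. The norm has negative derivative at $y$ along both sides, so the pairwise distances of $y,y',y''$ are of exact order $\varepsilon$. Cut off the corner of $B$ along $[y',y'']$, and keep the apex. The center of mass $c$ of the new pyramid satisfies $|c|=O(\varepsilon^2)$. The new vertices $v'=(y',-1)$ and $v''=(y'',-1)$ have equal norms, whence
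\[
\ip{v''-v'}{v'-c}=-\tfrac12|v''-v'|^2+O(\varepsilon^3)<0.
\]
For every other vertex $x$ we have $\ip{x-v'}{v'-c}\to\ip{x-v}{v}<0$. Thus $v'$ is unstable, and so is $v''$ by the same argument.

The plane of the new face $\conv\{w,v',v''\}$ tends to the plane through $[v,w]$ parallel to a horizontal unit vector $\tau$ orthogonal to $v$. Suppose that this face contains its foot for arbitrarily small values of $\varepsilon$. In the limit we obtain a point $q\in[v,w]$ orthogonal to both $\tau$ and $w-v$. By (A), $\ip w\tau\neq0$, and therefore $q=v$. This contradicts $\ip{w-v}{v}<0$. So the new pyramid is weakly nondegenerate, with $S$ stable faces and $U+1$ unstable vertices.

\emph{Adding a stable face.} By Lemma~\ref{lem:two}, some lateral face $\conv\{w,p,r\}$ contains a stable point $q$. Let the line through $w$ and $q$ meet $[p,r]$ at $s_0$. Since $\ip q{p-r}=0$, condition (B) gives $\ip{s_0}{p-r}\neq0$. Choose a closed segment $I\subset\relint[p,r]$, with $s_0\in\relint I$, on which $\ip s{p-r}\neq0$. Let $n$ be the outer unit normal of the edge $[p,r]$ within the plane of the base. For $s\in I$ and small $\varepsilon>0$, the set $\conv(P\cup\{s+\varepsilon n\})$ is a pyramid in which our face is replaced by
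\[
F'=\conv\{w,p,s+\varepsilon n\}\qquad\hbox{and}\qquad F''=\conv\{w,r,s+\varepsilon n\}.
\]
All limits as $\varepsilon\to0$ are uniform in $s\in I$. One of $\ip{p-s}{s}$ and $\ip{r-s}{s}$ is positive, so the new vertex is not an equilibrium point.

The feet of $F'$ and $F''$ tend to $q$, and hence they strictly satisfy the inequalities of all retained faces. Let $d'$ and $d''$ be the distances of the planes of $F'$ and $F''$ from the new center of mass. These planes are distinct. So if $d'\leq d''$, then the foot of $F'$ also strictly satisfies the inequality of $F''$, and $F'$ is stable. Likewise, $F''$ is stable if $d''\leq d'$.

At one endpoint $s$ of $I$ we have $q\notin\conv\{w,p,s\}$. There $F'$ is not stable for small $\varepsilon$, and so $d'>d''$. At the other endpoint $d''>d'$, for the same reason. Hence $d'=d''$ for some $s\in I$, and then both faces are stable. This pyramid is weakly nondegenerate, with $S+1$ stable faces and $U$ unstable vertices.
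\end{proof}

Lemmas~\ref{lem:nopyramid}--\ref{lem:steps} prove Proposition~\ref{prop:pyramids}.

\section{The proofs of Theorems~\ref{thm:main}, \ref{thm:ball} and \ref{thm:high}}\label{sec:proofs}

We need three results on graph minors. The first is due to Oporowski, Oxley and Thomas \cite{OOT}, and the other two to Robertson and Seymour \cite{RS5,RS20}.

\begin{thm}\label{thm:graphs}
\hfill
\begin{itemize}
\item[(a)] For every $k\geq3$, every simple $3$-connected graph with sufficiently many vertices has $W_k$ or $K_{3,k}$ as a minor.
\item[(b)] For every planar graph $H$, every graph of sufficiently large treewidth has $H$ as a minor.
\item[(c)] In every infinite family of finite graphs, some member is a minor of another.
\end{itemize}
\end{thm}

\subsection{The proof of (i) and (iii) of Theorem~\ref{thm:main}}
Let $(S,U)\neq(1,1)$. By Proposition~\ref{prop:pyramids}, $\G(S,U)$ contains a wheel $W_k$. A planar graph has no $K_{3,k}$ minor for $k\geq3$. So by Theorem~\ref{thm:graphs}(a), all but finitely many polyhedral graphs have $W_k$ as a minor, and these belong to $\G(S,U)$ by Corollary~\ref{cor:minor}. This proves (i).

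For arbitrary $S,U\geq1$, let $\mathcal M(S,U)$ consist of the minimal elements of $\G(S,U)$ in the minor order. This family is finite by Theorem~\ref{thm:graphs}(c), and (iii) follows from Corollary~\ref{cor:minor}. \qed

\subsection{The proof of (ii) of Theorem~\ref{thm:main}}
Wheels are excluded by Lemma~\ref{lem:nopyramid}. By Theorem~\ref{thm:DLV}, $\G(1,1)$ is not empty. Hence, by Theorem~\ref{thm:graphs}(b) and Corollary~\ref{cor:minor}, it contains all polyhedral graphs of sufficiently large treewidth. The last assertion follows from the next lemma. Results of this kind are standard for random planar maps \cite{BGR}, and we include the usual insertion argument for completeness.

\begin{lem}\label{lem:rare}
For fixed $t$, the proportion of the polyhedral graphs with $n$ edges that have treewidth at most $t$ tends to zero exponentially.
\end{lem}

\begin{proof}
Let $p_n$ be the number of polyhedral graphs with $n$ edges, and $b_n$ the number of those with treewidth at most $t$. Tutte \cite{Tutte} showed that the number of rooted $3$-connected planar maps with $n$ edges is asymptotic to a constant times $n^{-5/2}4^n$. A polyhedral graph with $n$ edges has at most $4n$ rootings and at most $4n$ automorphisms. Thus $c_1n^{-7/2}4^n\leq p_n\leq c_24^n$ for large $n$, with constants $c_1,c_2>0$.

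Fix a $4$-connected planar triangulation $T$ with $\tw(T)>3t+2$. For example, stack $k$ antiprisms over $k$-gons and close both ends with pyramids; for large $k$ this graph has no separating triangle and contains a $k\times k$ grid. Let $T$ have $h$ edges, and fix one of its faces.

Let $G$ be counted by $b_n$. It has more than $n/3$ vertices. At each vertex fix two consecutive edges. Given a set $Z$ of $m$ vertices, for each $v\in Z$ subdivide these two edges by new vertices $v',v''$ adjacent to $v$, and add the edge $v'v''$. The resulting graph $G'$ is polyhedral. Adding $v',v''$ to every bag containing $v$ shows that $\tw(G')\leq3t+2$. Now glue a copy of $T$, along its fixed face, onto each triangle $vv'v''$. We obtain a polyhedral graph $G_Z$ with $n+hm$ edges.

A $4$-connected subgraph of $G_Z$ lies in $G'$ or in one of the glued copies, and $G'$ has too small a treewidth to contain $T$. So the glued copies are the only subgraphs of $G_Z$ isomorphic to $T$. Once $v,v',v''$ are specified in each of them, which can be done in at most $h^{3m}$ ways, the pair $(G,Z)$ is determined up to isomorphism. Therefore, for $1\leq m\leq n/3$,
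\[
\frac{b_n}{4n}\left(\frac n{3m}\right)^m\leq\frac{b_n}{4n}\binom{\lceil n/3\rceil}{m}\leq h^{3m}p_{n+hm}\leq c_24^n\left(4^hh^3\right)^m.
\]
Choosing $m=\lfloor n/(6\cdot4^hh^3)\rfloor$, we get $b_n\leq4c_2n4^n2^{-m}$, which proves the lemma.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:ball}}
Assume (a), and let $\varepsilon>0$. By Theorem~\ref{thm:DLV} there is some $Q\in(1,1)_p$ with $d_H(Q,\BB^3)<\varepsilon$. By Theorem~\ref{thm:graphs}(b), its graph is a minor of $G_k$ for all large $k$. For these $k$, Corollary~\ref{cor:minor} gives an element of $(1,1)_p$ with graph $G_k$ at distance less than $\varepsilon$ from $\BB^3$. This proves (b). Diameter and girth are continuous, so (b) implies (c).

Assume (c), and suppose that $\tw(G_k)\leq t$ along a subsequence. Scale the $P_k$ to have diameter $2$. After translations and passing to a further subsequence, they converge to a compact convex set $K$ of diameter $2$ and girth $2\pi$. By Cauchy's formula, the perimeter of a projection is $\pi$ times its mean width. All widths of $K$ are at most $2$, so they are all equal to $2$. Thus $K$ is a body of constant width, and in particular it is strictly convex. It follows that the largest diameter of a face of $P_k$ tends to zero.

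We may assume that $o\in\inter K$. Put $r=2t+3$. On the unit sphere choose pairwise disjoint closed arcs $\alpha_1,\ldots,\alpha_r$ and pairwise disjoint closed arcs $\beta_1,\ldots,\beta_r$ such that every $\alpha_i$ meets every $\beta_j$. Let $X_i$ be the set of vertices of those faces of $P_k$ whose radial projection meets $\alpha_i\cup\beta_i$. The sets $X_i$ induce connected subgraphs, and any two of them intersect. For large $k$, the projections of the faces at a vertex meet at most one $\alpha_i$ and at most one $\beta_j$, so no vertex lies in three of the sets $X_i$.

In a tree decomposition of $G_k$, the bags meeting $X_i$ form a subtree. These $r$ subtrees intersect pairwise, and hence they have a common node. Its bag has at least $r/2>t+1$ elements, a contradiction. \qed

\subsection{The proof of Theorem~\ref{thm:high}}
A centered $d$-simplex has the form $\{x:\ip{a_j}{x}\leq1,\ 0\leq j\leq d\}$, where the vectors $a_j$ span $\Re^d$ and sum to $o$, and every such system defines a centered simplex. The foot of the $j$th facet lies outside the simplex if and only if
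\begin{equation}\label{eq:tip}
\ip{a_i}{a_j}>|a_j|^2\qquad\hbox{for some }i.
\end{equation}
Dawson \cite{Dawson} constructed a homogeneous monostable simplex in dimension $10$, that is, one for which \eqref{eq:tip} holds for all $j$ but one. Such an example extends from $\Re^d$ to $\Re^{d+1}$. Indeed, let $e$ be a unit vector orthogonal to $\Re^d$, add the vector $a_{d+1}=\varepsilon(a_0+e)$, and replace $a_0$ by $a_0-a_{d+1}$. For small $\varepsilon>0$ the old inequalities persist, and \eqref{eq:tip} holds for $j=d+1$ with $i=0$.

By Lemma~\ref{lem:generic}, there is therefore a nondegenerate monostable simplex in every dimension $d\geq10$. Its polar $\conv\{a_0,\ldots,a_d\}$ is centered, weakly nondegenerate and mono-unstable (cf.\ \cite{DKLRV}). All $d$-simplices are affinely equivalent. So by Proposition~\ref{prop:transfer} it remains to recall the well-known fact that every $d$-polytope $P$ has projective images converging to a simplex.

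To see this, place $P$ in a hyperplane of $\Re^{d+1}$ that misses $o$. Choose faces $F_0\subset\dots\subset F_d=P$ with $\dim F_i=i$, put $F_{-1}=\emptyset$, and choose vertices $b_i\in F_i\setminus F_{i-1}$. These form a basis of $\Re^{d+1}$. In this basis, the last nonzero coordinate of any vertex in $F_i\setminus F_{i-1}$ is the $i$th, and it is positive. Apply the linear map $b_i\mapsto s^ib_i$ to the cone over $P$. As $s\to\infty$, the ray through the image of such a vertex tends to the ray through $b_i$. Hence, for large $s$, the hyperplane through $b_0,\ldots,b_d$ cuts the image cone in a projective image of $P$, and these images tend to $\conv\{b_0,\ldots,b_d\}$. \qed

\section{Additional remarks}

\begin{rem}
Lemma~\ref{lem:count} does not require $o$ to be the center of mass, so Corollary~\ref{cor:minor} also holds for inhomogeneous polyhedra, where the reference point may be any interior point. It is shown in \cite{ADDR} that no tetrahedron is mono-monostatic in this sense, but that there is such a polyhedron with five faces and five vertices. Its graph is $W_4$, which is a minor of every polyhedral graph other than $W_3$. Hence every combinatorial type except that of the tetrahedron contains an inhomogeneous mono-monostatic polyhedron.
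\end{rem}

\begin{rem}
The presence of a fixed minor can be tested in polynomial time \cite{RS13}. By (iii) of Theorem~\ref{thm:main}, there is thus a polynomial time algorithm deciding whether a given combinatorial type contains a homogeneous mono-monostatic polyhedron. Our proof gives only its existence, since it does not produce the family $\mathcal M(1,1)$.
\end{rem}

Finally, we point out what remains open. We do not list the finitely many exceptions in (i) of Theorem~\ref{thm:main}; doing so for the monostable classes would determine the least number of faces of a monostable polyhedron. Nor do we determine the mechanical complexity $C(1,1)$, for which a prize is offered in \cite{DKLRV}. By Euler's formula, $C(1,1)$ is twice the least number of edges of a member of $\mathcal M(1,1)$, and by Lemma~\ref{lem:nopyramid} this member is not a wheel.

\end{document}
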